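\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{AppLemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Notation}[Proposition]{Notation}
\newtheorem{Example}[Proposition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{A subquadratic bound on the complexity of Bell and Stirling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $n$-th Bell number, and any single Eulerian number or Stirling number of either kind of index $n$, can be computed in $O(n^{(\omega+1)/2+\varepsilon})$ bit operations, where $\omega$ is the exponent of matrix multiplication. The previous bounds were $n^{2+o(1)}$. The same result holds for the $n$-th coefficient of $F(e^x-1)$ and of $F(\log(1+x))$, for any D-finite series $F$ over $\Q$. The proof rests on congruences modulo high powers of primes $p$ of size $\sqrt n$, governed by a matrix which does not depend on $p$.
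\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}
\numberwithin{equation}{section}

\section{Introduction}

\subsection{Bell, Stirling and Eulerian numbers}

The Bell numbers $B_n$, the Stirling numbers of the second kind $S(n,k)$ and those of the first kind $s(n,k)$ are the integers defined by
\begin{equation}\label{eq:egf}
\sum_{n}B_n\frac{x^n}{n!}=e^{e^x-1},\qquad
\sum_{n}S(n,k)\frac{x^n}{n!}=\frac{(e^x-1)^k}{k!},\qquad
\sum_{n}s(n,k)\frac{x^n}{n!}=\frac{\log(1+x)^k}{k!}.
\end{equation}
A set of $n$ elements has $B_n$ partitions, of which $S(n,k)$ have $k$ blocks, and it has $|s(n,k)|$ permutations with $k$ cycles. One also has
\begin{equation}\label{eq:falling}
\varphi_n(y):=y(y-1)\cdots(y-n+1)=\sum_{k=0}^n s(n,k)y^k .
\end{equation}
For $0\leqslant k<n$, the permutations of $\{1,\ldots,n\}$ with $k$ descents are counted by the Eulerian number
\begin{equation}\label{eq:euler}
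E(n,k)=\sum_{j=0}^{k+1}(-1)^{k+1-j}\binom{n+1}{k+1-j}j^n .
\end{equation}
These formulas can be found in \cite{GKP}, Chapters 6 and 7. Each of these numbers has $O(n\log n)$ bits.

\subsection{The cost of a single term: P-recursive sequences and Bernoulli numbers}

The whole list $B_0,\ldots,B_n$, or a whole row of one of the three triangles, can be computed in $n^{2+o(1)}$ bit operations by fast polynomial arithmetic. This is essentially the size of the output. A single term is about $n$ times shorter, and one asks whether it can be computed faster than the list which contains it.

For a P-recursive sequence, that is, a solution of a linear recurrence with polynomial coefficients, binary splitting gives the $n$-th term in $n^{1+o(1)}$ bit operations \cite{CC}. Such sequences are the coefficients of D-finite series, the solutions of linear differential equations with polynomial coefficients. The series $e^{e^x-1}$ is not D-finite.

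The Bernoulli numbers are not P-recursive either, but Harvey \cite{H} showed that the $n$-th one can be computed in $n^{4/3+o(1)}$ bit operations. Johansson (\cite{J3}, \S1.5) obtained the bound $n^{3/2+o(1)}$ for the exponential generating series which are rational in $e^{\lambda x}$, under a condition on the poles. This covers the Euler, Springer and Fubini numbers.

For the numbers of \S0.1, the best bound was, to our knowledge, still $n^{2+o(1)}$. We refer to \cite{J1}, \cite{J2} for the algorithms in use for Bell and Stirling numbers. The difficulty is visible in (\ref{eq:euler}): there are about $n$ terms, each of about $n\log n$ bits. In this paper we give a subquadratic algorithm for all four families.

\subsection{Summary of the paper}

In \S1 we define a class of \emph{holonomic polynomials}, and the pairing $\langle c,g\rangle=\sum_j c_j\,g(j)$ of two of them. We prove a congruence for this pairing modulo prime powers (\S2), and we evaluate it for many primes at once (\S3). In \S4 we reduce the numbers of \S0.1 to such pairings.

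Below, $\omega$ is the exponent of matrix multiplication over $\Q$, and bit operations are steps of a deterministic multitape Turing machine.

\medskip
\noindent\textbf{Theorem.} \emph{For any $\varepsilon>0$, each of the following can be computed exactly in $O(n^{(\omega+1)/2+\varepsilon})$ bit operations:}

\emph{(i) the number $B_n$ and, uniformly in $k$, the numbers $S(n,k)$, $s(n,k)$ and $E(n,k)$;}

\emph{(ii) for a fixed D-finite series $F\in\Q[[x]]$, the coefficient of $x^n$ in $F(e^x-1)$ and in $F(\log(1+x))$.}
\medskip

Strassen's algorithm \cite{S} already gives $O(n^{1.91})$, and the bound $\omega<2.376$ of \cite{CW} gives $O(n^{1.69})$. The recent bound $\omega\leqslant 9/4$ (\cite{O}, see also \cite{P}) gives $O(n^{13/8+\varepsilon})$. The result is asymptotic, and we make no claim about running times in practice. The existence of a quasi-linear algorithm remains open.

Let us describe the method on a truncation of the series $\sum_j j^n/j!=eB_n$. Let $P$ be about $\sqrt n$, let $p\leqslant P$ be a prime of the same order of magnitude, and write $j=x+t$ with $p\mid x$ and $0<t<p$. Then
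\[
\frac{j^n}{j!}=t^n\cdot\Big[\Big(1+\frac xt\Big)^n(x+t+1)\cdots(x+P)\Big]\cdot\frac1{(x+P)!}.
\]
Up to logarithmic factors, each prime has to contribute only $\sqrt n$ digits of the result. Since $p\mid x$, we may then truncate $(1+x/t)^n$ after about $\sqrt n$ terms. The bracket becomes a polynomial in $x$ of degree about $\sqrt n$, with coefficients of about $\sqrt n$ bits, and this polynomial is the same for all $p$. The sums for all the primes are therefore obtained by multiplying matrices of dimension about $\sqrt n$.

The Stirling numbers of the first kind are not given by a sum of this shape. Appendix A provides a quadrature formula which approximates them by such a sum closely enough for rounding.

The closest earlier work is \cite{H}. We take from it the use of Taylor expansions on residue classes modulo $p$, and the idea of sharing among many primes a computation which does not depend on $p$. There, the sum over a residue class is given by a distribution relation, and the problem becomes the multipoint evaluation of one polynomial. No such relation is available for weights such as $1/j!$. We treat the weights by writing a block of steps of their recurrence as a polynomial matrix, as in \cite{CC}, \cite{BGS}. Grouping many linear combinations into one matrix product goes back at least to Brent and Kung \cite{BK}, where the exponent $(\omega+1)/2$ also appears.

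\numberwithin{equation}{subsection}

\section{Definitions}

We recall the facts on fast arithmetic which we need (\S1.1), then we define holonomic polynomials and give their elementary properties (\S1.2).

\subsection{Preliminaries on fast arithmetic}

Our statements concern families of inputs indexed by an integer $N\geqslant2$, which may be assumed large. We write $\tO(X)$ for $O(X(\log N)^{O(1)})$. The constants implied in the hypotheses are fixed and known to the algorithms. Those implied in the conclusions depend only on them, and on $\varepsilon$ when it appears.

The following operations have a cost linear in the size of the data, up to logarithmic factors (\cite{GG}, Chapters 8--11): product, division and extended gcd of integers; reduction of an integer modulo a list of moduli; Chinese remaindering. The same holds for rearranging an array by sorting. A product of $k\leqslant N^{O(1)}$ matrices of bounded dimension, with integer entries of $O(\log N)$ bits, costs $\tO(k)$ by a product tree. Two polynomials of degree $\tO(\sqrt N)$ with integer coefficients of $\tO(\sqrt N)$ bits are multiplied in time $\tO(N)$.

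\begin{Lemma}\label{lem:mm}
Two integer matrices whose dimensions are $\tO(\sqrt N)$ and whose entries have $\tO(\sqrt N)$ bits can be multiplied in $O(N^{(\omega+1)/2+\varepsilon})$ bit operations.
\end{Lemma}

\begin{proof}
For some $m_0\geqslant 2$ there is a bilinear algorithm over $\Q$ which multiplies $m_0\times m_0$ matrices with at most $m_0^{\omega+\varepsilon}$ products. (See \cite{BCS}, Chapter 15, where it is also shown that $\omega$ is the same over $\Q$ and over $\mathbb C$.) After clearing denominators, it has integer coefficients and computes $d_0$ times the product, for an integer $d_0\geqslant1$.

Pad the matrices to dimension $m=m_0^h=\tO(\sqrt N)$ and apply the algorithm recursively. We get $d_0^h$ times the product in $O(m^{\omega+\varepsilon})$ operations on integers of $\tO(\sqrt N)$ bits. It remains to divide by $d_0^h$.
\end{proof}

\subsection{Holonomic polynomials and their pairing}

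Intervals are intervals of integers unless stated otherwise. We put $\partial=d/dx$ and $\theta=x\partial$.

\begin{Definition}
(i) A polynomial in $\Z[x]$ is \emph{small} if its degree is $O(1)$ and its coefficients are bounded by $N^{O(1)}$. A \emph{small differential operator} is a non-zero operator $\sum_{i=0}^{\rho}b_i(x)\partial^i$ with $\rho=O(1)$ and all $b_i$ small.

(ii) A \emph{small recurrence} is a relation
\begin{equation}\label{eq:rec}
a_0(j)f_j+a_1(j)f_{j-1}+\cdots+a_r(j)f_{j-r}=0
\end{equation}
where $1\leqslant r=O(1)$, all $a_i$ are small, and $a_0$ is not the zero polynomial. A sequence satisfies it \emph{on an interval} $I$ if (\ref{eq:rec}) holds whenever $j-r,\ldots,j\in I$.

(iii) A \emph{hypergeometric term} on $[\alpha,\beta]\subset[0,N]$ is a sequence of non-zero rational numbers $h_j$, given by $h_\alpha$, which has $\tO(N)$ bits, and by small polynomials $u,v$ such that $v(j)\neq0$ and $h_j/h_{j-1}=u(j)/v(j)$ for $\alpha<j\leqslant\beta$.
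\end{Definition}

\begin{Definition}\label{def:hol}
An \emph{$N$-holonomic polynomial} is a polynomial $f=\sum_{j=0}^Nf_jx^j\in\Q[x]$ given by the following data:

(a) an integer $d\geqslant1$ such that $d$ and all the $df_j$ are integers of $\tO(N)$ bits;

(b) a small recurrence (\ref{eq:rec}) satisfied on $\Z$ by the sequence $(f_j)$ extended by zero;

(c) the coefficients $f_j$ for the $O(1)$ indices $j\in[0,N]$ such that $a_0(j)=0$.

\noindent The \emph{pairing} of two $N$-holonomic polynomials $c$ and $g$ is
\[
\langle c,g\rangle=\sum_{j=0}^N c_j\,g(j)=\sum_{0\leqslant i,j\leqslant N}g_i\,c_j\,j^i .
\]
\end{Definition}

\begin{Lemma}\label{lem:closure}
(i) A power series is annihilated by a small differential operator if and only if its coefficients, extended by zero, satisfy a small recurrence on $\Z$.

(ii) If a sequence satisfies a small recurrence on $[\alpha,\beta]\subset[0,N]$, then its extension by zero outside $[\alpha,\beta]$ satisfies one on $\Z$.

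(iii) If $(f_j)$ satisfies a small recurrence on $[\alpha,\beta]$ and $(h_j)$ is a hypergeometric term on $[\alpha,\beta]$, then $(f_jh_j)$ satisfies a small recurrence on $[\alpha,\beta]$.

In each case the new operator or recurrence is computed in time $\tO(1)$.
\end{Lemma}

\begin{proof}
(i) The relation (\ref{eq:rec}) on $\Z$ says that the non-zero operator $\sum_i a_i(\theta)x^i$ annihilates $\sum_j f_jx^j$. Conversely, the coefficient of $x^j$ in $x^\mu\partial^\nu f$ is $\varphi_\nu(j-\mu+\nu)f_{j-\mu+\nu}$. So a small differential equation gives a non-trivial relation, which takes the form (\ref{eq:rec}) after a shift of $j$.

(ii) Multiply (\ref{eq:rec}) by $\prod_{i=0}^{r-1}(j-\alpha-i)(j-\beta-1-i)$.

(iii) Multiply (\ref{eq:rec}) by $h_j$, use $h_j=h_{j-i}\prod_{k=0}^{i-1}u(j-k)/v(j-k)$ in the $i$-th term, and clear denominators.
\end{proof}

\begin{Example}\label{ex:hol}
In the two cases below, the data of Definition \ref{def:hol} are computed in time $\tO(N)$ by product trees.

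(i) If $(h_j)$ is a hypergeometric term on $[\alpha,\beta]$, then $\sum_{j=\alpha}^\beta h_jx^j$ is $N$-holonomic, by Lemma \ref{lem:closure} (ii). For $d$ we take the denominator of $h_\alpha$ times $\prod_{\alpha<j\leqslant\beta}|v(j)|$. This includes $x^k$ and $x^k/k!$ for $k\leqslant N$.

(ii) Let $F=\sum f_jx^j\in\Q[[x]]$ be a fixed D-finite series. Its coefficients satisfy a fixed recurrence (\ref{eq:rec}) on $\Z$. Its truncation in degree $\leqslant N$ is $N$-holonomic, again by Lemma \ref{lem:closure} (ii). For $d$ we take a common denominator of the $f_j$ with $a_0(j)=0$, times the product of the non-zero $|a_0(j)|$ for $0\leqslant j\leqslant N$. Condition (a) follows from (\ref{eq:rec}) by induction on $j$.
\end{Example}

We will use (\ref{eq:rec}) in vector form. Let $U_j$ be the column vector $(f_j,\ldots,f_{j-r+1})$, and let $\mathbf e$ be the row vector $(1,0,\ldots,0)$. Put $q(x)=a_0(x+1)$. Let $A(x)$ be the $r\times r$ matrix with first row $(-a_1(x+1),\ldots,-a_r(x+1))$, with $q(x)$ on the subdiagonal, and with zeros elsewhere. Then
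\begin{equation}\label{eq:vec}
q(j)\,U_{j+1}=A(j)\,U_j,\qquad f_j=\mathbf e\,U_j .
\end{equation}
The next lemma is the usual binary splitting.

\begin{Lemma}\label{lem:split}
Let $f$ be $N$-holonomic. Each of the following can be computed in time $\tO(N)$:

(i) a vector $U_j$, for $0\leqslant j\leqslant N$;

(ii) a sum $\sum_{j=\alpha}^\beta f_jh_j$, where $(h_j)$ is a hypergeometric term on $[\alpha,\beta]$;

(iii) a Taylor coefficient $f^{(l)}(t)/l!$, for $0\leqslant l\leqslant N$ and $t\in\Z$, $|t|\leqslant N$.
\end{Lemma}

\begin{proof}
(i) Find the zeros of $q$ in $[-1,N-1]$ by trial, and start from $U_{-1}=0$. An interval where $q$ does not vanish is crossed by forming the products of the $A(j)$ and of the $q(j)$ by product trees. If $q(j)=0$, then $U_{j+1}$ is obtained from $U_j$ and from $f_{j+1}$, which is part of the data. There are $O(1)$ steps of each kind.

(ii) By (i), we may cut $[\alpha,\beta]$ into $O(1)$ pieces and assume $q(j)\neq0$ for $\alpha\leqslant j<\beta$. The vector $\big(h_jU_j,\ \sum_{\alpha\leqslant i<j}f_ih_i\big)$ satisfies a recurrence of the shape (\ref{eq:vec}), with $q(j)v(j+1)$ in place of $q(j)$ and a matrix with small entries. We use product trees again.

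(iii) For $t=0$ this is (i). Otherwise apply (ii) on $[l,N]$ to $h_j=\binom jl t^{j-l}$, for which $h_j/h_{j-1}=tj/(j-l)$.
\end{proof}

\section{The pairing of holonomic polynomials modulo prime powers}

We first remove the singularities of the recurrence of $c$ and of the differential equation of $g$ (\S2.1). We then expand $c$ along a block of indices and $g$ along a residue class (\S2.2), and we combine the two expansions in a congruence (Proposition \ref{prop:cong}).

\subsection{Reduction to an interval without singularities}\label{sec:red}

Let $c$ and $g$ be $N$-holonomic. After multiplication by their denominators, we assume that they are in $\Z[x]$. Let $q$, $A$, $U_j$ be attached to $c$ as in (\ref{eq:vec}). Let $\mathcal L=\sum_{i=0}^\rho b_i\partial^i$ be a small differential operator which annihilates $g$, with $b:=b_\rho\neq0$. We may assume $\rho\geqslant1$, since otherwise $g=0$. Put
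\[
P=\lceil\sqrt N\rceil .
\]

Cut $[0,N]$ into $O(1)$ intervals, so that each zero of $b$ forms an interval by itself and each zero of $q$ is the last point of an interval. By Lemma \ref{lem:split}, one term $c_j\,g(j)$ costs $\tO(N)$. Hence the intervals with at most $P$ points can be summed term by term in time $\tO(N^{3/2})$.

It remains to treat an interval $[\alpha,\alpha+H]$ with $P\leqslant H\leqslant N$. We translate it to $[0,H]$: from now until the end of \S3, we write $c_j$, $U_j$, $g(x)$, $q(x)$, $A(x)$, $b_i(x)$ for $c_{\alpha+j}$, $U_{\alpha+j}$, $g(\alpha+x)$, and so on. Small polynomials remain small, and we have
\[
q(j)\neq0\quad(0\leqslant j<H),\qquad b(t)\neq0\quad(0\leqslant t\leqslant H).
\]
For $0\leqslant j,t\leqslant H$ and $i<\rho$, the vector $U_j$ and the integer $g^{(i)}(t)$ have $\tO(N)$ bits, and each is computed in time $\tO(N)$.

\begin{Notation}\label{not:J}
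For $0\leqslant j\leqslant H$, let
\[
Q_j=q(j)q(j+1)\cdots q(H-1)\in\Z\setminus\{0\},\qquad X_j=A(j-1)\cdots A(0)\,U_0\in\Z^r .
\]
By (\ref{eq:vec}) we have $Q_0c_j=Q_j\,\mathbf eX_j$. The integer which we are going to compute is
\[
J=Q_0\sum_{j=0}^H c_j\,g(j).
\]
Fix an integer $\kappa=\tO(N)$ such that $|J|<2^{\kappa-1}$. Let $\sigma=\lceil 2\kappa/P\rceil=\tO(\sqrt N)$, and let $\mathcal P$ be the set of primes $p$ with $P/2<p\leqslant P$.
\end{Notation}

By the prime number theorem, $\prod_{p\in\mathcal P}p\geqslant2^{P/2}$ for large $N$. Thus
\begin{equation}\label{eq:crt}
\prod_{p\in\mathcal P}p^\sigma\geqslant2^\kappa>2|J| .
\end{equation}

\subsection{Two expansions independent of $p$, and bounds on their coefficients}

\begin{Lemma}\label{lem:R}
For $0\leqslant t<P$, consider the row vector of polynomials
\[
R_t(x)=q(x+t)\cdots q(x+P-1)\cdot\mathbf e\,A(x+t-1)\cdots A(x).
\]
Its entries lie in $\Z[x]$, have degree $O(P)$ and have coefficients of $\tO(P)$ bits. It can be computed in time $\tO(N)$. For any integer $x$ with $0\leqslant x\leqslant H-P$, we have
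\begin{equation}\label{eq:block}
Q_0\,c_{x+t}=R_t(x)\,W_x,\qquad\text{where } W_x=Q_{x+P}X_x\in\Z^r .
\end{equation}
\end{Lemma}

\begin{proof}
$R_t$ is $\mathbf e$ times a product of $P$ factors, each of which is a small polynomial or a matrix of small polynomials. This gives the bounds, and a product tree gives the cost. Equation (\ref{eq:block}) follows from $Q_0c_{x+t}=Q_{x+t}\,\mathbf eX_{x+t}$, since $Q_{x+t}=q(x+t)\cdots q(x+P-1)\,Q_{x+P}$ and $X_{x+t}=A(x+t-1)\cdots A(x)X_x$.
\end{proof}

\begin{Lemma}\label{lem:T}
For $0\leqslant t<P$, let $g_t(x)\in\Z[x]$ be the truncation of $g(t+x)$ in degree $<\sigma$, and let $\delta_t=\sigma!\,b(t)^\sigma\neq0$. One can compute, in time $\tO(N)$, polynomials $T_{t,0},\ldots,T_{t,\rho-1}\in\Z[x]$ of degree $<\sigma$, with coefficients of $\tO(\sqrt N)$ bits, such that
\begin{equation}\label{eq:taylor}
\delta_t\,g_t(x)=\sum_{i=0}^{\rho-1}g^{(i)}(t)\,T_{t,i}(x).
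\end{equation}
\end{Lemma}

\begin{proof}
Let $\rho\leqslant l<\sigma$. Differentiate $\mathcal Lg=0$ exactly $l-\rho$ times and evaluate at $t$. This gives
\[
\sum_{i=0}^{\rho}\ \sum_{\nu=0}^{l-\rho}\binom{l-\rho}{\nu}\,b_i^{(\nu)}(t)\,g^{(i+l-\rho-\nu)}(t)=0 .
\]
Only $O(1)$ values of $\nu$ contribute, because the $b_i$ have bounded degree. The derivative $g^{(l)}(t)$ occurs only for $(i,\nu)=(\rho,0)$. Hence
\[
b(t)\,g^{(l)}(t)=\sum_{0\leqslant k<l}\gamma_{l,k}\,g^{(k)}(t),
\]
where the $\gamma_{l,k}$ are integers bounded by $N^{O(1)}$ which vanish unless $l-k=O(1)$.

Define integers $e_{l,i}$, for $0\leqslant i<\rho$, as follows. If $l<\rho$, then $e_{l,l}=b(t)^l$ and $e_{l,i}=0$ for $i\neq l$. If $l\geqslant\rho$, then
\[
e_{l,i}=\sum_{0\leqslant k<l}\gamma_{l,k}\,b(t)^{l-1-k}e_{k,i}.
\]
By induction on $l$, we have $b(t)^lg^{(l)}(t)=\sum_i e_{l,i}\,g^{(i)}(t)$, and $e_{l,i}$ has $O((l+1)\log N)$ bits. We take
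\[
T_{t,i}(x)=\sum_{l=0}^{\sigma-1}\frac{\sigma!}{l!}\,b(t)^{\sigma-l}\,e_{l,i}\,x^l .
\]
The computation takes $\tO(\sigma)$ operations on integers of $\tO(\sigma)$ bits, and $\sigma^2=\tO(N)$.
\end{proof}

\subsection{The congruence}

\begin{Definition}\label{def:KVZ}
Fix $D=\tO(\sqrt N)$ larger than the degrees of all the $T_{t,i}R_t$. Below, $0\leqslant t<P$, $0\leqslant i<\rho$, $0\leqslant l<D$ and $p\in\mathcal P$.

(i) The integer row vectors $K_{t,i,l}$ are defined by $T_{t,i}(x)R_t(x)=\sum_{l<D}K_{t,i,l}\,x^l$.

(ii) Let $m_p=\lfloor(H-P)/p\rfloor+1$ be the number of integers $m\geqslant0$ with $mp\leqslant H-P$. We put
\[
V_{p,l}=\sum_{m=0}^{m_p-1}(mp)^l\,W_{mp}\in\Z^r,\qquad
Z_{p,t,i}=\sum_{l<D}K_{t,i,l}\,V_{p,l}\in\Z,\qquad
Y_{p,t}=\sum_{i<\rho}g^{(i)}(t)\,Z_{p,t,i}\in\Z,
\]
with the convention $0^0=1$.
\end{Definition}

The $K_{t,i,l}$ do not depend on $p$. We have $m_p=O(\sqrt N)$ and $H-P<m_pp\leqslant H$.

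\begin{Proposition}\label{prop:cong}
Let $p\in\mathcal P$. For each $t$, the integer $Y_{p,t}$ is divisible by $\delta_t$, and
\begin{equation}\label{eq:cong}
J\equiv\sum_{t=0}^{p-1}\frac{Y_{p,t}}{\delta_t}+\sum_{j=m_pp}^{H}Q_0\,c_j\,g(j)\pmod{p^\sigma}.
\end{equation}
\end{Proposition}

\begin{proof}
By Definition \ref{def:KVZ} and equation (\ref{eq:block}),
\[
Z_{p,t,i}=\sum_{m<m_p}T_{t,i}(mp)\,R_t(mp)\,W_{mp}=\sum_{m<m_p}T_{t,i}(mp)\,Q_0\,c_{mp+t}.
\]
By (\ref{eq:taylor}), we deduce
\[
Y_{p,t}=\delta_t\sum_{m<m_p}Q_0\,c_{mp+t}\,g_t(mp),
\]
which proves the divisibility. Since $g(t+x)-g_t(x)\in x^\sigma\Z[x]$, we have $g_t(mp)\equiv g(mp+t)\pmod{p^\sigma}$. Finally, the integers $mp+t$ with $0\leqslant m<m_p$ and $0\leqslant t<p$ run exactly once through $[0,m_pp-1]$.
\end{proof}

\section{Simultaneous evaluation of the congruences and bounds on its cost}

We compute the ingredients of (\ref{eq:cong}) in time $\tO(N^{3/2})$ (\S3.1), we assemble them by two matrix products (\S3.2), and we deduce a bound on the cost of the pairing (Proposition \ref{prop:pairing}).

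The denominators $\delta_t$ may be divisible by $p$. We allow for this by working modulo
\[
\mu_p=p^{\,\sigma+\max_{t<P}v_p(\delta_t)},
\]
where $v_p$ is the $p$-adic valuation. Since $p^{v_p(\delta_t)}\leqslant|\delta_t|$, each $\mu_p$ has $\tO(\sqrt N)$ bits, and $\prod_{p\in\mathcal P}\mu_p$ has $\tO(N)$ bits.

\subsection{Computation of the tables}

\begin{Lemma}\label{lem:tables}
The following can be computed in total time $\tO(N^{3/2})$:

(i) all the vectors $K_{t,i,l}$, whose entries have $\tO(\sqrt N)$ bits;

(ii) the residues modulo each $\mu_p$ of the integers $g^{(i)}(t)$ for $0\leqslant t<P$, $i<\rho$, and of the integers $Q_0c_jg(j)$ for $H-P<j\leqslant H$;

(iii) the vectors $W_{mp}$ modulo $\mu_p$, for $p\in\mathcal P$ and $0\leqslant m<m_p$.
\end{Lemma}

\begin{proof}
(i) For each of the $P$ values of $t$, Lemmas \ref{lem:R} and \ref{lem:T} and $O(1)$ polynomial products cost $\tO(N)$.

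(ii) There are $O(P)$ such integers. Each is computed exactly in time $\tO(N)$ (\S\ref{sec:red}), and then reduced modulo all the $\mu_p$ simultaneously in time $\tO(N)$.

(iii) Fix $p$. We have $X_{x+p}=A(x+p-1)\cdots A(x)X_x$. For a given integer $x\leqslant H$, the product of these $p$ integer matrices costs $\tO(P)$. So, starting from $U_0$ modulo $\mu_p$, we obtain the successive $X_{mp}$ modulo $\mu_p$ at a cost $\tO(\sqrt N)$ each. In the same way we obtain the $Q_{mp+P}$ modulo $\mu_p$ for decreasing $m$. The first one, for $m=m_p-1$, is a product of fewer than $p$ values of $q$, and each further one requires $p$ more values. The cost for one prime is $\tO(N)$, and there are at most $P$ primes.
\end{proof}

\subsection{The two matrix products}

\begin{Lemma}\label{lem:Z}
All the $Z_{p,t,i}$ modulo $\mu_p$ can be computed in $O(N^{(\omega+1)/2+\varepsilon})$ bit operations.
\end{Lemma}

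\begin{proof}
We represent residues modulo $\mu_p$ by integers in $[0,\mu_p-1]$. The index $\nu\in\{1,\ldots,r\}$ labels the coordinates of vectors.

(a) Take the matrix $(m^l)$, with rows indexed by $l<D$ and columns by $m<\max_p m_p$. It is computed in time $\tO(N^{3/2})$. Multiply it, over $\Z$, by the matrix with rows indexed by $m$ and columns by $(p,\nu)$, whose entry is the $\nu$-th coordinate of $W_{mp}$ modulo $\mu_p$ if $m<m_p$, and $0$ otherwise. Multiply the entry $(l,(p,\nu))$ of the result by $p^l$ and reduce it modulo $\mu_p$. This gives the $\nu$-th coordinate of $V_{p,l}$ modulo $\mu_p$.

(b) Take the matrix with rows indexed by $(t,i)$ and columns by $(l,\nu)$, whose entry is the $\nu$-th coordinate of $K_{t,i,l}$. Multiply it, over $\Z$, by the matrix with rows indexed by $(l,\nu)$ and columns by $p$, whose entry is the $\nu$-th coordinate of $V_{p,l}$ modulo $\mu_p$. The entry $((t,i),p)$ of the result is congruent to $Z_{p,t,i}$ modulo $\mu_p$.

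In both products the left factor is exact, and each column of the right factor involves a single prime, so the different moduli do not interfere. All dimensions are $\tO(\sqrt N)$ and all entries have $\tO(\sqrt N)$ bits, so Lemma \ref{lem:mm} applies. The other operations cost $\tO(N^{3/2})$, which is admissible because $\omega\geqslant2$.
\end{proof}

\subsection{The cost of the pairing}

\begin{Proposition}\label{prop:pairing}
The pairing of two $N$-holonomic polynomials can be computed in $O(N^{(\omega+1)/2+\varepsilon})$ bit operations.
\end{Proposition}

\begin{proof}
By \S\ref{sec:red}, it suffices to compute $J$ and to divide it by $Q_0$, for $O(1)$ intervals.

Let $p\in\mathcal P$ and $t<p$. Lemmas \ref{lem:tables} (ii) and \ref{lem:Z} give $Y_{p,t}$ modulo $\mu_p$. Write $\delta_t=p^a\delta'$ with $p\nmid\delta'$. Since $p^a$ divides $Y_{p,t}$ and $p^{\sigma+a}$ divides $\mu_p$, an exact division of this residue by $p^a$ gives $Y_{p,t}/p^a$ modulo $p^\sigma$. Multiplying by the inverse of $\delta'$ gives $Y_{p,t}/\delta_t$ modulo $p^\sigma$. There are $O(N)$ pairs $(p,t)$, and each costs $\tO(\sqrt N)$.

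The terms of the second sum in (\ref{eq:cong}) are provided by Lemma \ref{lem:tables} (ii), because $m_pp>H-P$. By Proposition \ref{prop:cong}, we now know $J$ modulo $p^\sigma$ for all $p\in\mathcal P$. By (\ref{eq:crt}), Chinese remaindering gives $J$ in time $\tO(N)$.
\end{proof}

\section{Substitution of the exponential and of the logarithm, and end of the proof}

We reduce to Proposition \ref{prop:pairing} the computation of a coefficient of $F(e^x-1)$ (\S4.1) and of $F(\log(1+x))$ (\S4.2), where $F$ is a holonomic polynomial. The theorem follows (\S4.3). We write $[x^n]$ for the coefficient of $x^n$.

\subsection{Substitution of the exponential}

\begin{Proposition}\label{prop:exp}
If $F$ is an $n$-holonomic polynomial, then $[x^n]F(e^x-1)$ can be computed in $O(n^{(\omega+1)/2+\varepsilon})$ bit operations.
\end{Proposition}

\begin{proof}
Let $c(z)=F(z-1)=\sum_jc_jz^j$. Then $F(e^x-1)=\sum_jc_je^{jx}$, so
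\[
n!\,[x^n]F(e^x-1)=\sum_jc_j\,j^n=\langle c,x^n\rangle .
\]
Let us check that $c$ is $n$-holonomic. A denominator of $F$ is a denominator of $c$, and the numerators have $\tO(n)$ bits. The translate of a small differential operator is small, so Lemma \ref{lem:closure} (i) gives a small recurrence for $(c_j)$. The $O(1)$ coefficients $c_j=F^{(j)}(-1)/j!$ required by Definition \ref{def:hol} (c) are given by Lemma \ref{lem:split} (iii). We conclude by Proposition \ref{prop:pairing}.
\end{proof}

\subsection{Substitution of the logarithm}

\begin{Lemma}\label{lem:cauchy}
Suppose that $(\eta_k)_{0\leqslant k\leqslant n}$, extended by zero, satisfies a small recurrence on $\Z$. Let
\[
\chi(y)=\sum_{k=0}^n\frac{\eta_k}{y+k+1}.
\]
Then $(\chi(j))_{j\geqslant0}$ satisfies a small recurrence on the non-negative integers, which is computed in time $\tO(1)$.
\end{Lemma}

\begin{proof}
Assume $\sum_{i=0}^ra_i(k)\eta_{k-i}=0$ for all $k\in\Z$. Since $\chi(y+i)=\sum_k\eta_{k-i}/(y+k+1)$, we have
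\[
\sum_{i=0}^ra_i(-y-1)\,\chi(y+i)=\sum_{k}\sum_{i=0}^r\frac{a_i(-y-1)-a_i(k)}{y+k+1}\,\eta_{k-i}.
\]
The right-hand side is a polynomial in $y$ of degree less than $\ell=\max_i\deg a_i$. Let $\mathsf S$ be the shift $y\mapsto y+1$. Then $\chi$ is annihilated by
\[
(\mathsf S-1)^\ell\sum_{i=0}^r a_i(-y-1)\,\mathsf S^i .
\]
This operator has bounded order and small coefficients. It is non-zero, because the ring of shift operators with polynomial coefficients has no zero divisors. As $\chi$ has no pole at $y\geqslant0$, a shift of the index gives a relation (\ref{eq:rec}).
\end{proof}

\begin{Proposition}\label{prop:log}
If $F$ is an $n$-holonomic polynomial, then $[x^n]F(\log(1+x))$ can be computed in $O(n^{(\omega+1)/2+\varepsilon})$ bit operations.
\end{Proposition}

\begin{proof}
We may assume $F=\sum_{k=0}^nf_kx^k\in\Z[x]$, with $|f_k|\leqslant2^\kappa$ for an integer $0\leqslant\kappa=\tO(n)$. By (\ref{eq:egf}), we have to compute the integer
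\[
\Lambda=n!\,[x^n]F(\log(1+x))=\sum_{k=0}^ns(n,k)\,k!\,f_k .
\]

(a) Let $L$ be the least power of $2$ such that $L\geqslant\kappa+3+(2n+1)\log_2(256L)$, and let $M=128L$. Then $L\geqslant n$ and $M=\tO(n)$. Let $\beta_k$, $\Pi$ and $G$ be as in Lemma \ref{lem:quad}, and put
\[
c(x)=\sum_{j=n}^M\varphi_n(j)\,x^j,\qquad g(x)=G(x/M).
\]
Since $\varphi_n(j)=0$ for $0\leqslant j<n$, Lemma \ref{lem:quad} gives $|\Lambda-\langle c,g\rangle/M|\leqslant1/4$. So $\Lambda$ is obtained by rounding. By Proposition \ref{prop:pairing} with $N=M$, it remains to present $c$ and $g$ as $M$-holonomic polynomials in time $\tO(n)$.

(b) We have $\varphi_n(n)=n!$ and $\varphi_n(j)/\varphi_n(j-1)=j/(j-n)$ for $j>n$. So Example \ref{ex:hol} (i) applies to $c$.

(c) For $0\leqslant k\leqslant n$, let
\[
h_k=\frac{(-1)^{n-k}}{(n-k)!\,M^k\beta_k},\qquad\eta_k=f_kh_k .
\]
The sequence $(h_k)$ is a hypergeometric term, since
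\[
\frac{h_k}{h_{k-1}}=-\frac{(n-k+1)(2L+n+k+1)}{M(L+k)} .
\]
Lagrange's interpolation formula for $\Pi$ reads $\Pi(y)=\varphi_{n+1}(y)\sum_k\eta_k/(y-k)$. We put $y=-j-1$ and use (\ref{eq:G}). With $\chi$ as in Lemma \ref{lem:cauchy}, the coefficients of $g$ are
\begin{equation}\label{eq:gj}
g_j=(-1)^{n+j-L}\binom{L+n}{j-L}\frac{(j+n+1)!}{j!\,M^j}\cdot\chi(j)\qquad(L\leqslant j\leqslant2L+n),
\end{equation}
and $g_j=0$ for the other $j$. In particular $\deg g\leqslant M$.

By Lemma \ref{lem:closure} (iii) and (ii), the sequence $(\eta_k)$ satisfies the hypothesis of Lemma \ref{lem:cauchy}. The factor of $\chi(j)$ in (\ref{eq:gj}) is a hypergeometric term on $[L,2L+n]$. So Lemma \ref{lem:cauchy}, followed by Lemma \ref{lem:closure} (iii) and (ii), gives a small recurrence for $(g_j)$ on $\Z$.

The numbers $1/\beta_k$ and $(j+n+1)!/(j!\,(j+k+1))$ are integers. Hence $n!\,M^{2L+2n}$ is a common denominator of the $g_j$, and by (\ref{eq:gj}) the numerators have $\tO(n)$ bits. Finally, for a fixed $j$, the sequence $k\mapsto h_k/(j+k+1)$ is a hypergeometric term. By Lemma \ref{lem:split} (ii), any single $\chi(j)$, and thus any single $g_j$, is computed in time $\tO(n)$. This provides all the data of Definition \ref{def:hol}.
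\end{proof}

\subsection{End of the proof of the main theorem}

Let $F$ be a fixed D-finite series. Since $e^x-1$ and $\log(1+x)$ have no constant term, the coefficients in part (ii) of the theorem depend only on the truncation of $F$ in degree $\leqslant n$. This truncation is $n$-holonomic by Example \ref{ex:hol} (ii). So Propositions \ref{prop:exp} and \ref{prop:log} prove part (ii), and the case $F=\exp$ gives $B_n$.

By Example \ref{ex:hol} (i), the polynomial $x^k/k!$ is $n$-holonomic, uniformly for $k\leqslant n$. By (\ref{eq:egf}), the same two propositions give $S(n,k)$ and $s(n,k)$.

Finally, (\ref{eq:euler}) reads $E(n,k)=\langle c,x^n\rangle$, where $c_j=(-1)^{k+1-j}\binom{n+1}{k+1-j}$ for $0\leqslant j\leqslant k+1$. This is a hypergeometric term, with $c_j/c_{j-1}=-(k+2-j)/(n-k+j)$. Proposition \ref{prop:pairing} applies, uniformly in $k$, and the theorem is proved. \qed

\begin{Example}
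Taking $F=(e^x-1)/x$ in the theorem, we get the same bound for the Gregory coefficients $[x^n]\,x/\log(1+x)$. Let $a$ be a non-zero rational number of $O(\log n)$ bits. Proposition \ref{prop:exp}, applied to the truncation of $e^{ax}$, gives the bound for the value $\sum_kS(n,k)a^k$ of the Touchard polynomial. Proposition \ref{prop:pairing} gives it for $\sum_j\binom mj a^jj^n$ with $m=O(n)$.
\end{Example}

\appendix
\numberwithin{equation}{section}

\section{A quadrature formula for Stirling numbers of the first kind, preliminary to \S4.2}

We write a linear combination of the coefficients of $\varphi_n$ as an integral against a polynomial which vanishes to high order at both ends of the range of integration. The trapezoidal rule is then accurate enough, by the classical argument on Fourier coefficients.

\begin{AppLemma}\label{lem:quad}
Let $L\geqslant n\geqslant2$ be integers, and let $M=128L$. Let $f_0,\ldots,f_n$ be real numbers with $|f_k|\leqslant2^\kappa$. Put $w(x)=x^L(1-x)^{L+n}$ and
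\[
\beta_k=\int_0^1x^kw(x)\,dx=\left((2L+n+k+1)\binom{2L+n+k}{L+k}\right)^{-1}.
\]
Let $\Pi$ be the polynomial of degree $\leqslant n$ such that $\Pi(k)=k!f_k/(M^k\beta_k)$ for $0\leqslant k\leqslant n$, and let
\begin{equation}\label{eq:G}
G=\Pi(-\theta-1)\,w=\sum_{j=L}^{2L+n}(-1)^{j-L}\binom{L+n}{j-L}\Pi(-j-1)\,x^j .
\end{equation}
Then
\[
\bigg|\sum_{k=0}^ns(n,k)\,k!\,f_k-\frac1M\sum_{j=0}^M\varphi_n(j)\,G(j/M)\bigg|\leqslant2^{\kappa+1-L}(2M)^{2n+1}.
\]
\end{AppLemma}

\begin{proof}
Let $\psi(x)=\varphi_n(Mx)G(x)$. It is a polynomial of degree at most $2L+2n\leqslant4L$.

(a) \emph{The integral of $\psi$.} The operator $-\theta-1$ sends $u$ to $-(xu)'$. It does not lower the order of vanishing at $0$, and it lowers the order of vanishing at $1$ by at most one. So, for $0\leqslant i\leqslant n$, the polynomial $(-\theta-1)^iw$ vanishes to order at least $L$ at $0$ and at $1$. The same then holds for $G$ and $\psi$.

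If $u(1)=0$, an integration by parts gives $\int_0^1x^k\,(-\theta-1)u\,dx=k\int_0^1x^ku\,dx$. Hence $\int_0^1x^kG\,dx=\Pi(k)\beta_k=k!f_k/M^k$ for $0\leqslant k\leqslant n$. By (\ref{eq:falling}),
\[
\int_0^1\psi(x)\,dx=\sum_{k=0}^ns(n,k)\,k!\,f_k .
\]

(b) \emph{The size of $\psi$.} Let $\|\cdot\|$ be the sum of the absolute values of the coefficients of a polynomial. This norm is submultiplicative, and $\|\varphi_n(Mx)\|\leqslant(2M)^n$.

For $0\leqslant k\leqslant n$ we have $k!\leqslant M^k$ and $1/\beta_k\leqslant2^{4L}M$, so $|\Pi(k)|\leqslant2^{\kappa+4L}M$. For $0\leqslant j\leqslant2L+n$ and $0\leqslant i\leqslant n$ we have $j+1+i\leqslant M$. Lagrange's formula therefore gives
\[
|\Pi(-j-1)|\leqslant2^{\kappa+4L}M\sum_{k=0}^n\frac{M^n}{k!\,(n-k)!}\leqslant2^{\kappa+4L}M(2M)^n .
\]
The binomial coefficients in (\ref{eq:G}) have sum $2^{L+n}\leqslant2^{2L}$. We obtain
\[
\|\psi\|\leqslant2^{\kappa+6L}M(2M)^{2n}.
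\]

(c) \emph{The error.} For $\nu\in\Z$, let $\widehat\psi(\nu)=\int_0^1\psi(x)e^{-2\pi\mathrm i\nu x}dx$. We integrate by parts $L$ times. By (a) there are no boundary terms, and $|\psi^{(L)}(x)|\leqslant(4L)^L\|\psi\|$ for $0\leqslant x\leqslant1$. So, for $\nu\neq0$,
\[
|\widehat\psi(\nu)|\leqslant\Big(\frac{4L}{2\pi|\nu|}\Big)^L\|\psi\| .
\]
The periodic extension of $\psi$ is continuous and its Fourier series converges absolutely. Since $\psi(1)=0$, it follows that $\frac1M\sum_{j=0}^M\psi(j/M)=\sum_{\nu\in\Z}\widehat\psi(\nu M)$. The term $\nu=0$ is the integral computed in (a). As $4L/(2\pi M)<2^{-7}$, the other terms contribute at most
\[
2^{-7L}\|\psi\|\sum_{\nu\neq0}|\nu|^{-L}\leqslant4\cdot2^{-7L}\|\psi\|\leqslant2^{\kappa+1-L}(2M)^{2n+1}.\qedhere
\]
\end{proof}

\end{document}
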